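\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\dgm}{\mathrm{Dgm}}
\newcommand{\ball}{\mathrm{ball}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\tG}{\widetilde{G}}

\title{A Sparse Skin Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many simplices are needed to approximate, within a factor $1+\e$, the persistence diagram of the distance to $n$ points in $\R^d$.
Known sparse filtrations have size linear in $n$, with a constant of order $\e^{-d}$ or worse.
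In $\R^3$, we construct a filtration of size $n\e^{-1/3}$, up to a power of $\log(1/\e)$, and prove that the exponent $1/3$ is optimal.
In $\R^d$, we prove that the optimal exponent is $d/2-\sqrt d+O(d^{1/3})$.
The construction smooths the squared distance and meshes it finely only where the gradient is small.
Its size is then governed by the number of nearly critical points, which we count.
For fixed $\e$, the filtration can be built in $O(n\log n)$ time, whatever the spread of the input.
\end{abstract}

\section{Introduction}

As $\alpha$ grows, the union of the balls of radius $\alpha$ around a set $P$ of $n$ points in $\R^d$ changes its topology, and the persistence diagram records these changes~\cite{ELZ}.
The Delaunay filtration gives the diagram exactly with $O(n^{\lceil d/2\rceil})$ simplices.
If a factor $1+\e$ of error in the scale is acceptable, then $O(n)$ simplices suffice, but the hidden constant grows quickly with $1/\e$.
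This paper is about that constant.

Sheehy's sparse Delaunay filtration~\cite{She20} allows $O(\e^{-d})$ neighbors per vertex, so its analysis gives $n\e^{-O(d^2)}$ simplices.
Earlier sparse filtrations~\cite{She13,CJS} and mesh filtrations~\cite{HMOS} have bounds of the same form.
The best bound we know of is $n\e^{-O(d)}$, due to Choudhary, Kerber, and Raghvendra~\cite{CKR}.
They digitize the balls, which takes on the order of $n\e^{-d}$ pixels at a single scale.
In the other direction, Edelsbrunner and Pach~\cite{EP} found point sets with $\Omega(n^{\lceil d/2\rceil})$ holes.
Edelsbrunner, Kahle, and Kanazawa~\cite{EKK} noted that, for even $d$, these holes have persistence of order $1/n^2$, which gives a lower bound of $n\e^{-(d-2)/4}$.
They asked whether the upper bounds or the constructions can be improved.

We improve both.
The following table lists the exponents $\tau$ in our bounds of the form $n\e^{-\tau}$ (Theorems~\ref{thm:size} and~\ref{thm:lower}).
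The lower bounds apply to every filtered simplicial complex that approximates the diagram.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
 & lower bound & upper bound\\ \hline
$d=3$ & $1/3$ & $1/3$, up to a power of $\log(1/\e)$\\
$d\ge4$ & $\frac12(d+1-\lceil2\sqrt d\,\rceil)$ & $\frac{d-1}{2}\bigl(1-\frac{1}{\lceil d/2\rceil}\bigr)$\\
$d\to\infty$ & $d/2-\sqrt d$ & $d/2-\sqrt d+O(d^{1/3})$
\end{tabular}
\end{center}
Thus the exponent is settled in $\R^3$, and its two leading terms are settled in high dimensions.
We do not determine it exactly for any fixed $d\ge4$.

The construction starts by replacing the squared distance with a function whose gradient is Lipschitz.
This is a standard regularization~\cite{LL}, and its level sets are Edelsbrunner's skin surfaces~\cite{Ede}.
Near a critical point, cells of size $\sqrt\e$ approximate such a function to within $\e$.
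Elsewhere, the cells can be as large as the gradient, because the gradient flow removes the error.
Cheng et al.~\cite{CDES} used a similar length scale to triangulate a single skin surface, and Hudson et al.~\cite{HMOS} introduced graded meshes for approximating persistence.
As in their work and in~\cite{CKR}, and unlike in~\cite{She20}, our complex has vertices that are not input points.

Most of the work goes into counting the small cells.
In $\R^3$, they correspond to the edges of a bipartite graph.
We count stars with three leaves in this graph, in the manner of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST} and of Kolasa and Wolff's argument for thin annuli~\cite{KW}.
In high dimensions, we use entropy to compare what the nearest input points reveal about a critical point at coarse and at fine scales.

\section{Background}

\subsection{Distances and Nearest Points}

Fix $d\ge3$, a set $P\subset\R^d$ of $n\ge2$ points, and $0<\e\le1/2$.
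We write $A\lesssim B$ for $A=O(B)$.
Hidden constants may depend on $d$, except for the one in $O(d^{1/3})$, which is absolute.
Let $\dist(x):=\min_{p\in P}\|x-p\|$, and let $P^\alpha:=\{x\mid\dist(x)\le\alpha\}$ be the \emph{offsets}.

Let $D(x)$ be the convex hull of the points of $P$ nearest to $x$.
These sets are the cells of the Delaunay mosaic, and there are $O(n^{\lceil d/2\rceil})$ of them~\cite{Sei}.
If $p$ is nearest to $x$ and $p'$ is nearest to $x'$, then adding the two defining inequalities gives $\ip{p-p'}{x-x'}\ge0$.
Taking convex combinations,
\begin{equation}\label{eq:mono}
  \ip{y-y'}{x-x'}\ge0\qquad\text{for all } y\in D(x)\text{ and }y'\in D(x').
\end{equation}

\subsection{Persistent Homology}

Homology has coefficients in a field.
We call the points $(b,b')$ of a persistence diagram \emph{bars}.
One diagram is a \emph{$(1+\e)$-approximation} to another if there is a partial matching in which matched endpoints differ by a factor of at most $1+\e$ and unmatched bars have $b'\le(1+\e)^2b$.
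By the stability theorem~\cite{CSGO}, this holds when the two persistence modules are interleaved by maps that multiply the scale by $1+\e$.
The \emph{size} of a filtered simplicial complex is its number of simplices.

\subsection{Greedy Permutations}

In a \emph{greedy permutation} of $P$, each point is as far as possible from the points before it.
That distance is its \emph{insertion radius}, which is infinite for the first point.
The points with insertion radius at least $r$ form a prefix, and every point of $P$ is within $r$ of this prefix.

\subsection{Nearly Critical Points}

A point $x$ is critical for $\dist$ if $x\in D(x)$.
We need the quantitative version of this notion from~\cite{CCL}.
A \emph{$\delta$-critical packing} for $P$ is a $\delta$-separated subset $X$ of a unit ball such that each $x\in X$ has $1\le\dist(x)\le2$ and is within $\delta$ of $D(x)$.

The next lemma uses Minty's map $(x,y)\mapsto x+y$~\cite{Min}.
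It is a discrete form of the known bounds on singular sets of convex functions~\cite{AAC}.

\begin{lemma}\label{lem:pack}
Let $X$ be a $\rho$-separated subset of a ball of radius $R\ge\rho$.
Suppose that for each $x\in X$, the set $D(x)\cap\ball(x,O(R))$ contains a $k$-dimensional convex set $S_x$ of $k$-volume at least $v$.
Then $|X|\lesssim R^d/(v\rho^{d-k})$.
\end{lemma}
\begin{proof}
By~\eqref{eq:mono}, the translates $x+S_x$ are at distance at least $\rho$ from each other.
Their open $\rho/2$-neighborhoods are disjoint, have volume $\gtrsim v\rho^{d-k}$, and lie in one ball of radius $O(R)$.
\end{proof}

Each input point takes part in nearly critical points at only a few scales.

\begin{lemma}\label{lem:scales}
Fix $p\in P$, and consider the points $x\ne p$ that have $p$ as a nearest point and are within $\dist(x)/4$ of $D(x)$.
On these points, $\lfloor\log_2\dist(x)\rfloor$ takes $O(1)$ values.
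\end{lemma}
\begin{proof}
Let $x,x'$ be two such points that subtend an angle of at most $30^\circ$ at $p$.
Choose $y\in D(x)$ with $\|x-y\|\le\dist(x)/4$.
Since $p\in D(x')$, inequality~\eqref{eq:mono} gives
\[
 (\cos30^\circ-\tfrac14)\,\dist(x)\,\dist(x')\le\ip{y-p}{x'-p}\le\ip{y-p}{x-p}\le\tfrac54\dist(x)^2.
\]
So $\dist(x')\le3\dist(x)$.
A constant number of cones with this angular diameter cover all directions at $p$.
\end{proof}

\subsection{The Skin Function}

The \emph{skin function} of $P$ is
\[
  G(z):=\max_{x\in\R^d}\bigl(\dist(x)^2-2\|x-z\|^2\bigr).
\]

\begin{lemma}\label{lem:skin}
The maximum is attained at a unique point $x=x(z)$, and $y=y(z):=2z-x$ lies in $D(x)$.
The gradient $\nabla G(z)=4(x-z)=4(z-y)$ is $4$-Lipschitz.
Moreover,
\[
 \dist(z)^2\le G(z)\le2\dist(z)^2,\qquad \tfrac12\dist(x)^2\le G(z)\le\dist(x)^2,\qquad \|\nabla G(z)\|^2\le8G(z).
\]
\end{lemma}
\begin{proof}
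The function $\dist(x)^2-\|x\|^2$ is a minimum of affine functions, so the maximand is strongly concave.
Its supergradients at $x$ are $2(x-y)-4(x-z)$ with $y\in D(x)$, which gives the first claim.
For two points $z,z'$, inequality~\eqref{eq:mono} gives
\[
 \|(x-y)-(x'-y')\|\le\|(x+y)-(x'+y')\|=2\|z-z'\|.
\]
So the maximizer is continuous in $z$, and $\nabla G=4(x-z)=2(x-y)$ is $4$-Lipschitz.
The first pair of bounds follows from the choice $x=z$ and from $(a+b)^2-2b^2\le2a^2$.
The others follow from $G(z)=\dist(x)^2-\frac12\|x-y\|^2$ and $\|x-y\|\le\dist(x)$.
\end{proof}

\section{The Sparse Skin Filtration}

We first interpolate $G$ on an infinite mesh and compare the sublevel sets of the interpolant with the offsets.
We then cut out the parts of the mesh in which nothing happens topologically.
This leaves a finite complex with the same diagram, whose size we bound last.

\subsection{The Mesh}

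For a small constant $c>0$, define
\[
  \ell(z):=c\max\bigl\{\|\nabla G(z)\|,\sqrt{\e G(z)}\bigr\}.
\]
By Lemma~\ref{lem:skin}, $\ell$ is $4c$-Lipschitz, positive outside $P$, and at most $4c\,\dist$.
A \emph{dyadic cube} is a translate of $[0,2^k]^d$ by a vector in $2^k\Z^d$, for some $k\in\Z$.
The \emph{mesh cubes} are the maximal dyadic cubes whose diameter is at most the value of $\ell$ at their center.
They tile $\R^d\setminus P$.
Comparing a mesh cube $Q$ with its parent gives
\begin{equation}\label{eq:mesh}
  \ell(z)/5\le\diam(Q)\le2\ell(z)\qquad\text{for all }z\in Q.
\end{equation}

Touching cubes therefore differ in size by a factor of at most $10$, and we can triangulate as for balanced quadtrees~\cite{BEG}.
In order of increasing dimension, each face that is not subdivided by smaller faces is coned from its center.
Each cube receives $O(1)$ simplices, drawn from a finite list of shapes that does not depend on $c$.

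Let $\tG$ be the piecewise linear interpolant of $G$, extended by zero on $P$.
On a simplex of diameter $h$, the function $G$ is within $2h^2$ of its linear Taylor polynomial at any point of the simplex.
So interpolation changes values by $O(h^2)$ and gradients by $O(h)$.
If $c$ is small enough, then on every simplex,
\begin{equation}\label{eq:interp}
 |\tG-G|\le\tfrac1{100}\max\{\|\nabla G\|^2,\e G\},\qquad
 \|\nabla\tG-\nabla G\|\le\tfrac1{10}\max\{\|\nabla G\|,\sqrt{\e G}\}.
\end{equation}
In particular, $0.9\,G\le\tG\le1.1\,G$, and $\tG$ is continuous.
Let $Z^\alpha:=\{z\mid\tG(z)\le\alpha^2\}$.

\subsection{Interleaving by the Gradient Flow}

\begin{lemma}\label{lem:interleave}
The diagram $\dgm(Z^\alpha)$ is a $(1+O(\e))$-approximation to $\dgm(P^\alpha)$.
\end{lemma}
\begin{proof}
Let $\varphi_t$ be the flow of $-\nabla G$.
It fixes $P$, and $G$ does not increase along it.
Neither does $\dist$.
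Indeed, the velocity at $z$ is $4(y-z)=4(z-x)$.
For any $p$ nearest to $z$, inequality~\eqref{eq:mono} gives $\ip{p-y}{y-z}\ge0$, and so $\ip{p-z}{y-z}\ge0$.

Call a point \emph{slow} if $\|\nabla G\|^2\le\e G$ there.
By~\eqref{eq:interp}, $\tG$ decreases along the flow at points that are not slow, and $\tG=(1\pm\e)G$ at slow points.
Apply the first fact before the first slow point of a trajectory and after the last one, and use the monotonicity of $G$ in between.
This gives
\begin{equation}\label{eq:almost}
 \tG(\varphi_tz)\le(1+O(\e))\,\tG(z)\qquad\text{for all }t\ge0.
\end{equation}

Let $T=2/\e^2$.
We claim that
\[
 \tG(\varphi_Tz)\le(1+O(\e))\,\dist(z)^2\qquad\text{and}\qquad\dist(\varphi_Tz)^2\le(1+O(\e))\,\tG(z).
\]
If $\|\nabla G\|\ge\e\sqrt G$ throughout the time interval $[0,T]$, then $G(\varphi_Tz)\le e^{-2}G(z)$.
Both claims then follow from $\dist^2\le G\le2\dist^2$ and $0.9\,G\le\tG\le1.1\,G$.
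Otherwise, the trajectory visits a point $z'$ with $\|x(z')-z'\|\le\e\sqrt{G(z')}/4$.
Since $\sqrt{G(z')}\le\dist(x(z'))$, the values of $\dist^2$, $G$, and $\tG$ at $z'$ agree within a factor $1+O(\e)$.
Both claims now follow from~\eqref{eq:almost} and the monotonicity of $\dist$.

Thus $\varphi_T$ maps each of the two filtrations into the other, multiplying the scale by $1+O(\e)$.
The flow is a homotopy from the inclusion to the composite $\varphi_{2T}$, and it stays within the enlarged sets.
So these maps induce an interleaving.
\end{proof}

\subsection{Removing Empty Shells}

For nonempty $C\subseteq P$, let $\sep(C)$ be the distance from $C$ to $P\setminus C$, with $\sep(P)=\infty$.
Call $C$ a \emph{cluster} if $\sep(C)\ge\Lambda\,\diam(C)$, where $\Lambda$ is a large constant.
Single points and $P$ itself are clusters, and any two clusters are nested or disjoint.
Fix a point $p_C$ in each cluster.

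\begin{lemma}\label{lem:radial}
In the shell $10\,\diam(C)\le\|z-p_C\|\le\sep(C)/10$, the function $\tG$ increases along rays from $p_C$ and is within a constant factor of $\|z-p_C\|^2$.
\end{lemma}
\begin{proof}
Let $r=\|z-p_C\|$, so that $0.9r\le\dist(z)\le r$.
This gives the second claim.
By Lemma~\ref{lem:skin}, $\|x(z)-z\|\le r$, so the points nearest to $x(z)$ are within $4r$ of $p_C$ and belong to $C$.
Hence $y(z)\in\conv(C)$ and $\|\nabla G(z)-4(z-p_C)\|\le0.4r$.
By~\eqref{eq:interp}, $\|\nabla\tG(z)-4(z-p_C)\|<r$.
\end{proof}

For a power of two $t$, the \emph{box} of $C$ with parameter $t$ consists of a dyadic cube of side $t$ containing $p_C$, together with its $3^d-1$ neighbors.
Its boundary is at distance between $t$ and $2\sqrt d\,t$ from $p_C$.
Since $\ell\le4c\,\dist$, every mesh cube that meets the box has side less than $t$.
So the boundary of the box is a subcomplex of the mesh.

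The \emph{inner box} $I_C$ has the least parameter $t\ge10\,\diam(C)$, and $I_C=C$ for a single point.
For $C\ne P$, the \emph{outer box} $O_C$ has the greatest parameter $t\le\sep(C)/(20\sqrt d)$.
Lemma~\ref{lem:radial} applies throughout $O_C\setminus I_C$.
For large $\Lambda$, it gives
\begin{equation}\label{eq:gap}
 \max_{I_C}\tG<\min_{\partial O_C}\tG.
\end{equation}
Disjoint clusters have disjoint outer boxes.
If $C'\subsetneq C$, then $\sep(C')\le\diam(C)$, so $O_{C'}$ lies in the interior of $I_C$.

We define abstract simplicial complexes $K_C$ recursively.
For a single point, $K_C$ is that vertex.
For $C\ne P$, let $K_C^+$ be the union of $K_C$ and the cone over $\partial O_C$ with apex $p_C$.
The two parts share only the vertex $p_C$.
For $|C|>1$, let $C'$ range over the maximal clusters properly contained in $C$.
Let $M_C$ be the finite part of the mesh that covers the closure of $I_C\setminus\bigcup O_{C'}$, and set
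\[
 K_C:=M_C\cup\bigcup_{C'}K_{C'}^+.
\]
For any of these complexes, a superscript $\alpha$ denotes the full subcomplex on the vertices with $G\le\alpha^2$.
We call $(K_P^\alpha)$ the \emph{sparse skin filtration}.

\begin{lemma}\label{lem:shells}
$\dgm(K_P^\alpha)=\dgm(Z^\alpha)$.
\end{lemma}
\begin{proof}
Map each complex to $\R^d$, linearly on every simplex.
We show by induction that this restricts to maps
\[
 K_C^\alpha\to Z^\alpha\cap I_C\qquad\text{and}\qquad(K_C^+)^\alpha\to Z^\alpha\cap O_C,
\]
and that both induce isomorphisms in homology.
The first statement is trivial for single points.

Suppose the first statement holds for $C$.
If $I_C\subseteq Z^\alpha$, then $Z^\alpha\cap O_C$ is star-shaped around $p_C$ by Lemma~\ref{lem:radial}.
It therefore contains the image of $(K_C^+)^\alpha$, and both spaces have the homology of a point.
If $I_C\not\subseteq Z^\alpha$, then $(K_C^+)^\alpha=K_C^\alpha$ by~\eqref{eq:gap}, and $Z^\alpha\cap O_C$ deformation retracts radially onto $Z^\alpha\cap I_C$.
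In both cases the second statement follows.

Now suppose the second statement holds for all the $C'$.
Both $K_C^\alpha$ and $Z^\alpha\cap I_C$ are obtained by gluing a piece in $M_C$ to the pieces for the $C'$ along the boundaries $\partial O_{C'}$.
On $M_C$ and on these boundaries, the sublevel set of $\tG$ deformation retracts onto the corresponding full subcomplex.
The Mayer--Vietoris sequence and the five lemma give the first statement for $C$.

Finally, $Z^\alpha$ deformation retracts radially onto $Z^\alpha\cap I_P$.
The map to $\R^d$ does not depend on $\alpha$, so the isomorphisms commute with the inclusions.
\end{proof}

Combining Lemmas~\ref{lem:interleave} and~\ref{lem:shells}, and dividing $\e$ by a constant in the definition of $\ell$, we obtain the following.

\begin{theorem}\label{thm:correct}
The diagram of the sparse skin filtration is a $(1+\e)$-approximation to $\dgm(P^\alpha)$.
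\end{theorem}

\subsection{Size Analysis}

The next lemma reduces the size analysis to a question about one scale.

\begin{lemma}\label{lem:reduce}
Let $T(\delta)=\delta^{-\kappa}\log^j(1/\delta)$, where $\kappa>0$ and $j\ge0$.
Suppose that for all small $\delta$, every $\delta$-critical packing for a set of $m$ points has size $O(mT(\delta))$.
Then $K_P$ has size $O(nT(\sqrt\e))$.
\end{lemma}
\begin{proof}
The cones at most double the size, so it suffices to count the mesh cubes in the complexes $M_C$.
For such a cube with center $z$, put $r=\sqrt{G(z)}$ and $\rho=\ell(z)/(cr)$.
Then $\rho\gtrsim\sqrt\e$, and the cube has diameter $\Theta(\rho r)$.
Let $\rho_0$ be a small constant.

The cubes with $\rho\ge\rho_0$ are counted by the usual charging argument for sparse filtrations~\cite{She13,CJS}.
Let $p$ be nearest to $z$, and let $\lambda$ be a large constant.
Some point of $P$ is at distance between $r/\lambda$ and $\lambda r$ from $p$.
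Otherwise, $P\cap\ball(p,r/\lambda)$ would be a cluster, and $z$ would lie in the part of the mesh removed around it.
It follows that two distinct points with insertion radius at least $r/(3\lambda)$ lie within $2\lambda r$ of $p$.
The later of the two has insertion radius at most $4\lambda r$, and we charge the cube to it.
All cubes charged to one point have diameter comparable to its insertion radius and lie within a comparable distance of it.
So there are $O(n)$ cubes of this kind.

For a cube with $\rho<\rho_0$, let $x=x(z)$.
By Lemma~\ref{lem:skin}, $r\le\dist(x)\le\sqrt2\,r$, and $x$ is within $\rho r/2$ of both $z$ and $D(x)$.
Group the cubes by the powers of two $\delta$ and $R$ with $\delta/2<\rho\le\delta$ and $R\le\dist(x)<2R$, and by the cell containing $x$ in a grid of mesh diameter $R$.
After scaling by $1/R$, a constant fraction of the cubes of a group have their points $x$ in a $\delta$-critical packing.
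This remains true if we delete the points of $P$ that are not nearest to any $x$ of the group.
For fixed $\delta$, Lemma~\ref{lem:scales} shows that each point of $P$ is kept in $O(1)$ groups.
So each $\delta$ contributes $O(nT(\delta))$ cubes, and the sum over $\delta\gtrsim\sqrt\e$ is geometric.
\end{proof}

In the next three lemmas, $X$ is a $\delta$-critical packing for a set of $m$ points, and $\delta$ is small.

\begin{lemma}\label{lem:simple}
In every dimension, $|X|\lesssim m\,\delta^{-(d-1)(1-1/\lceil d/2\rceil)}$.
\end{lemma}
\begin{proof}
The projection of $x$ onto the affine hull of $D(x)$ is the circumcenter of $D(x)$, and it is within $\delta$ of $x$.
So each Delaunay cell occurs $O(1)$ times, and $|X|\lesssim m^{\lceil d/2\rceil}$.
Also, $D(x)$ contains a segment of length $1-\delta$, so Lemma~\ref{lem:pack} gives $|X|\lesssim\delta^{-(d-1)}$.
The claim is a weighted geometric mean of these two bounds.
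\end{proof}

The two sharper counts are proved in Appendices~\ref{app:three} and~\ref{app:high}.

\begin{lemma}\label{lem:three}
If $d=3$, then $|X|\lesssim m\,\delta^{-2/3}\log^{O(1)}(1/\delta)$.
\end{lemma}

\begin{lemma}\label{lem:high}
In every dimension, $|X|\lesssim m\,\delta^{-(d-2\sqrt d+O(d^{1/3}))}$.
\end{lemma}

Substituting these into Lemma~\ref{lem:reduce} gives the main theorem.

\begin{theorem}\label{thm:size}
For $n$ points in $\R^3$, the sparse skin filtration has size
\[
 O\bigl(n\,\e^{-1/3}\log^{O(1)}(1/\e)\bigr).
\]
For $n$ points in $\R^d$, it has size $O(n\e^{-\tau})$, where
\[
 \tau=\min\Bigl\{\frac{d-1}{2}\Bigl(1-\frac1{\lceil d/2\rceil}\Bigr),\ \frac d2-\sqrt d+O(d^{1/3})\Bigr\}.
\]
\end{theorem}

\section{Lower Bounds}

Call a bar $(b,b')$ \emph{long} if $b'>(1+\e)^2b$.
Every long bar must be matched in an approximation, and each simplex creates at most one bar.
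So, as in~\cite{CKRperm}, it suffices to find point sets with many long bars.
Our examples adapt the linked circles and the Lenz configurations of Edelsbrunner and Pach~\cite{EP}.
In $\R^3$, the issue is how long the arcs can be made.
In higher dimensions, we gain by replacing their circles with about $\sqrt d$ spheres of dimension about $\sqrt d$.

\begin{theorem}\label{thm:lower}
Let $\e$ be sufficiently small.
There are sets of $n$ points in $\R^d$ for which every filtered simplicial complex that gives a $(1+\e)$-approximation to $\dgm(P^\alpha)$ has size
\begin{enumerate}
\item $\Omega(n\min\{n,\e^{-1/3}\})$, if $d=3$;
\item $\Omega\bigl(n\,\e^{-(d+1-\lceil2\sqrt d\,\rceil)/2}\bigr)$, if $d\ge4$ and $n\ge\e^{-\sqrt d}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\delta$ be a large constant multiple of $\sqrt\e$.
We construct one block of points whose bars are already long within the range $\alpha\le3$.
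The counts then add over distant copies of the block, and leftover points can be placed far away.

\emph{Three dimensions.}
Let $h=c_0\delta^{1/3}$ for a small constant $c_0$.
Take the points
\[
 a(u)=(u,0,1-u^2/4)\qquad\text{and}\qquad b(v)=(0,v,-1+v^2/4),
\]
where $u$ and $v$ are odd multiples of $\delta$ in $[-h,h]$.
For $x=(\xi,\eta,\zeta)$,
\begin{align*}
 \|x-a(u)\|^2&=\|x\|^2+1-2\zeta-2\xi u+(1+\zeta)u^2/2+u^4/16,\\
 \|x-b(v)\|^2&=\|x\|^2+1+2\zeta-2\eta v+(1-\zeta)v^2/2+v^4/16.
\end{align*}
Let $x$ be the circumcenter of a tetrahedron with vertices $a(u\pm\delta)$ and $b(v\pm\delta)$ in the block.
Equating the four distances gives
\[
 2\xi=(1+\zeta)u+O(h^3),\qquad 2\eta=(1-\zeta)v+O(h^3),\qquad \zeta=O(h^2).
\]
The two squared distances are therefore strictly convex in the parameter.
Each takes equal values at two consecutive sample points, so the tetrahedron is $D(x)$.

Consider the segment that joins the midpoints of the two short edges.
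Its point at height $\zeta$ divides it in the ratio $1+O(h^2)$, so this point is $(u/2,v/2,\zeta)+O(h^3)=x+O(h^3)$.
The segment and the two short edges are nearly orthogonal, so the tetrahedron contains a ball of radius $\Omega(\delta)$ around this point.
For small $c_0$, it follows that $\ball(x,\beta)\subseteq D(x)$ with $\beta=\Omega(\delta)$.
Hence
\[
 \dist(x+w)^2\le\dist(x)^2+\|w\|^2-2\beta\|w\|\qquad\text{for all }w.
\]
So $x$ is the strict maximum of $\dist^2$ on $\ball(x,\beta)$, and $\dist^2$ is lower by at least $\beta^2$ on the boundary.
As $\alpha^2$ decreases from $\dist(x)^2$, a new component of $\R^3\setminus P^\alpha$ appears at $x$ and stays inside this ball until $\alpha^2$ has dropped by $\beta^2$.
By Alexander duality, each tetrahedron gives its own long bar in dimension two.
The block has $m=\Theta(\e^{-1/3})$ points and $\Omega(m^2)$ long bars.
If $n<m$, keep about $n/2$ consecutive points of each arc.

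\emph{Higher dimensions.}
Let $s=\lceil\sqrt d\,\rceil$, and split $\R^d$ into $s$ orthogonal subspaces whose dimensions differ by at most one.
Let $P_i$ be a maximal $\delta$-separated subset of the unit sphere of the $i$th subspace.
We use the \v{C}ech filtration of $\bigcup P_i$, which has the same diagram as the offsets.
A set of unit vectors enters it at $\alpha^2=1-g^2$, where $g$ is the distance from the origin to their convex hull.

A \emph{transversal}, consisting of one point from each $P_i$, has $g^2=1/s$.
Adding any further point gives $g^2\le1/s-\delta^2/(4s^2)$, as one sees by replacing a vertex with the midpoint of two points of the same $P_i$.
So the transversals are maximal simplices throughout a long interval of scales.
They span the join of the discrete sets $P_i$, which has $\prod(|P_i|-1)=\Omega(\delta^{-(d-s)})$ independent $(s-1)$-cycles.
A nonzero cycle of maximal simplices is not a boundary, so there are at least this many long bars.
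The block has $O(\delta^{-(\lceil d/s\rceil-1)})$ points, and $s+\lceil d/s\rceil=\lceil2\sqrt d\,\rceil$.
\end{proof}

\section{Efficient Construction}

The filtration can be built from approximate nearest neighbor queries, without any Delaunay triangulation.
We work in the real RAM model with floor and logarithm operations.
We use the data structure of Arya, da Fonseca, and Mount~\cite[Theorem~1.7]{AFM} at its fastest query time.
For any fixed $\eta>0$, it takes $O(n\log n\log(1/\e)+n\e^{-d/2-\eta})$ time to build.
It then returns a $(1+\e)$-approximate nearest neighbor in $O(\log n+\log^2(1/\e))$ time.

\begin{theorem}
For any fixed $\eta>0$, a filtration with the guarantees of Theorems~\ref{thm:correct} and~\ref{thm:size} can be computed in $O(\e^{-d/2-\eta}\,n\log n)$ time.
\end{theorem}
\begin{proof}
\emph{Clusters.}
Build a $2$-spanner with $O(n)$ edges in $O(n\log n)$ time~\cite{CK}, and run Kruskal's algorithm on it.
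Every cluster appears as a component.
The next edge added to a component gives its separation within a factor $2$, and its bounding box gives its diameter within a factor $\sqrt d$.
Keep the components that these estimates certify to be clusters.
Define their boxes from the upper estimate of $\diam$ and the lower estimate of $\sep$.
The proofs above are unaffected if $\Lambda$ is large, since Lemma~\ref{lem:reduce} needs only the clusters with a sufficiently large constant ratio.

\emph{Evaluating $G$.}
Given $z$, one query gives $r\in[\dist(z),2\dist(z)]$.
We must maximize $\Psi=\min_p\Psi_p$ over $\ball(z,2r)$, where $\Psi_p(x)=\|x-p\|^2-2\|x-z\|^2$ is concave.
A $(1+\theta)$-approximate nearest neighbor $p$ of $x$ satisfies $\Psi_p(x)\le\Psi(x)+O(\theta r^2)$.
So a cut through $x$ normal to $\nabla\Psi_p(x)$ discards only points where $\Psi\le\Psi(x)+O(\theta r^2)$.
After $O(\log(1/\theta))$ steps, the ellipsoid method has discarded a point within $\theta r$ of $x(z)$.
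The best query point is then within $O(\theta r^2)$ of optimal, and by strong concavity it is within $O(\sqrt\theta\,r)$ of $x(z)$.
Taking $\theta$ to be a small multiple of $\e$, we obtain $G(z)$ within a factor $1+O(\e)$ and an estimate of $\ell(z)$ in $[\ell(z)/2,\ell(z)]$.
This suffices for~\eqref{eq:mesh}, and the errors in the vertex values cost another factor $1+O(\e)$ in the diagram.

\emph{Meshing.}
For each cluster $C$ with $|C|>1$, subdivide the $3^d$ cubes of $I_C$ recursively.
Stop at mesh cubes and at the $3^d$ cubes of each $O_{C'}$, which are recognized with a dictionary.
Also generate the $O(1)$ mesh cubes that touch the boundary of each box, since they affect its triangulation.
The number of cubes visited is linear in the output size $N$.
The total cost is $O(n\log n+N\log N)$ plus $O(N\log(1/\e))$ queries, and $N=O(n\e^{-(d-1)/2})$.
\end{proof}

\section{Conclusion}

In $\R^3$, the worst-case size of a $(1+\e)$-approximation is $n\min\{n,\e^{-1/3}\}$, up to a power of $\log(1/\e)$.
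The first term is achieved by the Delaunay filtration and the second by the sparse skin filtration.
In $\R^d$, the optimal exponent of $1/\e$ is $d/2-\sqrt d+O(d^{1/3})$.
Our upper bounds also bound the persistent Betti numbers studied in~\cite{EKK}, and for $d\ge4$ our lower bound is attained by a single such number.

We do not know whether the logarithms in $\R^3$ are needed.
The exact exponent is open for every $d\ge4$; in $\R^4$, it lies between $1/2$ and $3/4$.
The dependence of the running time on $\e$ is also worse than that of the size, because of the cost of building the nearest neighbor structure.

\appendix

\section{Counting in Three Dimensions}\label{app:three}

This appendix proves Lemma~\ref{lem:three}.
We attach a nearly diametral edge to each point of $X$, show that one side of the resulting graph lies along a curve, and count stars with three leaves in two ways.

Put $L=\log_2(1/\delta)$, and write $A\lessapprox B$ for $A\le L^{O(1)}B$.
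To \emph{pass to a class} is to split $X$ into $L^{O(1)}$ parts and bound each part separately.
We use a small constant $\gamma$ and a constant $C_1$ that is large compared with $1/\gamma$.
The constants hidden in $O(\gamma)$, in~\eqref{eq:mid}, and in~\eqref{eq:gab} depend on neither.

\paragraph*{Thin Simplices}
Triangulate the Delaunay mosaic without adding vertices.
For each $x\in X$, choose a simplex $\sigma_x\subseteq D(x)$ within $\delta$ of $x$.
As in Lemma~\ref{lem:simple}, each simplex is chosen $O(1)$ times, and $|X|\lesssim m^2$.
Let $ab$ be a longest edge of $\sigma_x$; it has length at least $1-\delta$.
Let $w_x$ be the larger of $\delta$ and the greatest distance from a vertex of $\sigma_x$ to the line $ab$.
Pass to a class with $w\le w_x<2w$, where $w/\delta$ is a power of two.

If $w>\delta$, then $\sigma_x$ contains a triangle with base $ab$ and height at least $w$.
Lemma~\ref{lem:pack}, applied to this triangle, or to $ab$ when $w=\delta$, gives $|X|\lesssim1/(w\delta)$.
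If $w\ge\delta^{1/3}$, the geometric mean of our two bounds is $O(m\delta^{-2/3})$, and we are done.

So assume $w<\delta^{1/3}$.
The vertices of $\sigma_x$ lie on a sphere around $x$, and the line $ab$ passes within $3w$ of $x$.
Thus $x$ is within $O(w)$ of the midpoint of $ab$, and every vertex is within $O(w)$ of $a$ or $b$.
These two groups of vertices are the \emph{ends} of $\sigma_x$.
If $w>\delta$, the triangle above contains a disk of radius $\Omega(w)$ within $O(w)$ of $x$.
By Lemma~\ref{lem:pack},
\begin{equation}\label{eq:local}
 \text{every ball of radius $O(w)$ contains $O(E)$ points of $X$, where } E:=w/\delta\le\delta^{-2/3}.
\end{equation}

\paragraph*{From Simplices to Edges}
If $\sigma_x$ is a tetrahedron, replace it by a triangular face that meets both ends.
Each simplex is still used $O(1)$ times.
Each triangle now has the form $abb'$, where $bb'$ is its shortest side.
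The edges of the link of $a$ form a planar graph, so they can be assigned to their endpoints with at most five per endpoint.
Replace $abb'$ by $ab$ or $ab'$ accordingly.
After keeping a constant fraction of $X$, we have distinct edges $a_xb_x$ with
\begin{equation}\label{eq:mid}
 a_x,b_x\in D(x)\qquad\text{and}\qquad\|a_x+b_x-2x\|=O(w).
\end{equation}
Let $ab$ be such an edge, in either order, and let $q\in P$.
Since $\|q-x\|\ge\|a-x\|$, we have $\ip{q-a}{q+a-2x}\ge0$, and so
\begin{equation}\label{eq:gab}
 \ip{q-a}{q-b}\ge-O(w)\|q-a\|.
\end{equation}

Pass to a class in which the set $A$ of all $a_x$ and the set $B$ of all $b_x$ each lie in a ball of radius $\gamma$.
Let $\nn$ be the unit vector from the center of the first ball toward that of the second.
Applying~\eqref{eq:gab} twice gives
\begin{equation}\label{eq:flat}
 |\ip{p-p'}{\nn}|\le O(\gamma)\|p-p'\|\qquad\text{if }p,p'\in A\text{ or }p,p'\in B.
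\end{equation}

\paragraph*{One Side Lies Along a Curve}
The \emph{extent} of a vertex is the diameter of the set of points $x$ whose edge contains it.
Extents are computed now and are not updated later.
Let $U_x$ be the larger of the extents of $a_x$ and $b_x$.
By~\eqref{eq:local}, only $O(mE)$ points have $U_x\le C_1w$, and we discard them.
Pass to a class with $U\le U_x<2U$ in which, by symmetry, $U_x$ is the extent of $b_x$.

Cut space into cubes of diameter $\gamma U$.
Each vertex is used by points in $O(1)$ cubes.
So we may assume that $X$ lies in one cube, and let $m$ count only the vertices that it uses.
For each $b\in B$, there is a point $x_b$, from before these restrictions, whose edge contains $b$ and whose distance from the center of the cube is at least $U/2$.
Pass to a class in which the direction from the center to $x_b$ is within $\gamma$ of a fixed unit vector $e$.

For $b\in B$ and $x\in X$, inequality~\eqref{eq:mono} gives $\ip{b-b_x}{x_b-x}\ge0$, and the direction of $x_b-x$ is within $O(\gamma)$ of $e$.
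Using this in both orders,
\[
 |\ip{b-b'}{e}|\le O(\gamma)\|b-b'\|\qquad\text{for all }b,b'\in B.
\]
When $b=b_x$, the vector $2(x_b-x)$ is within $O(w)$ of a difference of two points from the original set $A$.
So $|\ip{e}{\nn}|=O(\gamma)$ by~\eqref{eq:flat}.
Using~\eqref{eq:flat} again, we conclude that
\begin{equation}\label{eq:curve}
 \text{all differences of points of $B$ make an angle $O(\gamma)$ with one line.}
\end{equation}

\paragraph*{Local Degrees}
From now on, a \emph{cell} is a cell of a fixed grid of side $w$.
Group the points of $X$ by their cell and their vertex $b_x$.
Pass to a class made of the groups whose size is in $[\phi,2\phi)$.
By~\eqref{eq:local}, each cell contains $O(E/\phi)$ groups.
Since the edges are distinct, each cell contains $O(E/\phi)$ points with any given $a_x$.

\paragraph*{There Are Many Claws}
Call three points of $B$ \emph{curved} if their pairwise distances are at least $C_1w$ and their circumradius is at most $60$.
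A \emph{claw} is an \emph{apex} $a\in A$ together with a curved triple of its neighbors.
Discard the vertices $a\in A$ whose degree $k_a$ is at most $L^3E$.
This loses at most $mL^3E$ edges.

For a remaining vertex $a$, sample $2\lceil L\rceil+6$ neighbors independently and uniformly.
By~\eqref{eq:mid} and~\eqref{eq:local}, they are $C_1w$-separated with probability at least $1/2$.
We show that they then contain a curved triple.
Order them as $b_1,b_2,\ldots$ along the line in~\eqref{eq:curve}, and write $b_{i+1}-b_i=g_it_i$ with $\|t_i\|=1$ and $g_i\in[\delta,1]$.
Start at the middle gap, and move to an adjacent gap as long as one is more than twice as long.
This stops within $L$ steps, at an index $i$ with $g_{i-1},g_{i+1}\le2g_i$.
By~\eqref{eq:gab},
\[
 \ip{t_{i-1}}{b_i-a}\ge-O(w)\qquad\text{and}\qquad\ip{t_{i+1}}{b_{i+1}-a}\le O(w).
\]
Therefore
\[
 \ip{t_{i-1}-t_i}{b_i-a}+\ip{t_i-t_{i+1}}{b_{i+1}-a}\ge g_i-O(w)\ge g_i/2.
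\]
All edges have length at most $5$, so the path turns by an angle of at least $g_i/20$ at $b_i$ or at $b_{i+1}$.
The turn is also $O(\gamma)$, and the opposite side of the triangle has length at most $3g_i$.
By the law of sines, this triple is curved.

So an $\Omega(L^{-3})$ fraction of the triples of neighbors of $a$ are curved.
By H\"older's inequality,
\begin{equation}\label{eq:many}
 |X|^3/m^2\le\sum_ak_a^3\lessapprox\#\{\text{claws}\}.
\end{equation}

\paragraph*{A Curved Triple Has Few Apexes}
Label the leaves of each claw so that $b_1b_2$ is the longest side of their triangle.
Fix the lengths $V$ and $V'$ of the longest and shortest sides, up to a factor of $2$.
Fix also the point $b_1$ and the cells of $b_2$ and $b_3$.
We claim that the apexes of all such claws lie in $O(L/(VV'))$ cells.

Let $\beta_1=b_1$, $\beta_2$, and $\beta_3$ be the leaves of one of these claws, and let $t$ be the direction of $\beta_2-\beta_1$.
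This triple is curved, so its smallest altitude $\eta$ satisfies $\eta\gtrsim VV'$.
It suffices to show that a $C_1w$-separated set $S$ of apexes has $O(L/\eta)$ points.

Take distinct $a,a'\in S$, and let $u$ be the direction of $a-a'$.
Both points have a neighbor within $O(w)$ of each $\beta_i$.
So~\eqref{eq:gab} gives
\[
 \ip{u}{a'}-O(w)\le\ip{u}{\beta_i}\le\ip{u}{a}+O(w),
\]
and hence
\begin{equation}\label{eq:slab}
 \text{$\{a,\beta_1,\beta_2,\beta_3\}$ has width at most $2\|a-a'\|$ in direction $u$.}
\end{equation}
In particular, $|\ip{u}{t}|=O(\gamma)$ if $\|a-a'\|\le\gamma V$.

The same conclusion holds if $\|a-a'\|\ge V/\gamma$.
To see this, let $b_2$ be the second leaf of a claw with apex $a$.
Apply~\eqref{eq:mono} to $b_2$ and $b_1$, at the points of $X$ with edges $ab_2$ and $a'b_1$.
With~\eqref{eq:mid}, this gives $\ip{b_2-b_1}{a-a'}\ge-O(V^2)$.
The direction of $b_2-b_1$ is within $O(w/V)=O(\gamma)$ of $t$, so $\ip{u}{t}\ge-O(\gamma)$.
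Exchanging $a$ and $a'$ gives the upper bound.

By coloring a grid periodically, split $S$ into $O(1)$ parts in which no distance lies between $\gamma V$ and $V/\gamma$.
In one part, every $u$ is nearly orthogonal to $t$.
By~\eqref{eq:flat}, both $u$ and $t$ are nearly orthogonal to $\nn$.
So all differences make an angle $O(\gamma)$ with the line spanned by $t\times\nn$, and we order the part along this line.
If all consecutive distances are at least $\eta/10$, the part has $O(1/\eta)$ points.

Otherwise, let $h$ be the signed distance to the plane of $\beta_1,\beta_2,\beta_3$.
By~\eqref{eq:slab}, the component of $u$ parallel to this plane has length at most $2\|a-a'\|/\eta$.
For a pair with $\|a-a'\|<\eta/10$, this is at most $1/5$.
So our line is nearly normal to the plane, and $|h(a)-h(a')|\ge\|a-a'\|/2$ for all pairs in the part.
For a pair with $\|a-a'\|<\eta/10$, we also get from~\eqref{eq:slab} that
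\[
 \tfrac12|h(a)|\le|\ip{u}{a-\beta_1}|+5\cdot2\|a-a'\|/\eta\lesssim\|a-a'\|/\eta.
\]
For the other pairs, this bound on $|h(a)|$ is trivial because $|h|\le5$.
Thus all pairs satisfy
\[
 |h(a)-h(a')|\gtrsim\max\{w,\ \eta|h(a)|\}.
\]
There are then $O(1/\eta)$ points with $|h|\le w/\eta$, and $O(1/\eta)$ in each of the $O(L)$ dyadic ranges of $|h|$ above that.
This proves the claim.

\paragraph*{There Are Few Claws}
There are $O(L^2)$ choices for $V$ and $V'$, and at most $m$ for $b_1$.
By~\eqref{eq:curve}, there are $O(VV'/w^2)$ choices for the cells of $b_2$ and $b_3$.
By the claim, there are $O(L/(VV'))$ choices for the cell of $a$.
By~\eqref{eq:mid}, the three points of $X$ that carry the edges of the claw now lie in $O(1)$ known cells.
There are $O(\phi)$ choices for the point whose edge contains $b_1$, and this point determines $a$.
There are $O(E/\phi)$ choices for each of the other two.
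Altogether,
\[
 \#\{\text{claws}\}\lessapprox m\,w^{-2}\,\phi\,(E/\phi)^2\le m\,\delta^{-2}.
\]
With~\eqref{eq:many}, this gives $|X|\lessapprox m\,\delta^{-2/3}$.\qed

\section{Counting in High Dimensions}\label{app:high}

This appendix proves Lemma~\ref{lem:high}.
Roughly, if $x$ lies near the convex hull of $s$ of its nearest points, then $X$ has codimension at least $s-1$ and at most $m^s$ elements.
The difficulty is that $s$ varies with the resolution.
We show that a nearest point needed only at fine resolutions must carry a proportional amount of information at coarse ones.

Let $q=\lceil d^{1/6}\rceil$.
After enlarging $\delta$ by a constant factor and thinning $X$, we may assume that $\delta=M^{-q}$, where $M$ is a power of two.
Center the unit ball at the origin.
Let $[v]_l$ denote the cell containing $v$ in the dyadic grid of side $M^{-l}$.
We write $H$ for Shannon entropy and $I$ for mutual information, both in base $M$.
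A constant number of choices then has entropy $o(1)$ as $\delta\to0$, and we omit these terms from the inequalities below.

Write $|X|=\delta^{-(d-\Delta)}$ and $m=\delta^{-\mu}$.
Here $\Delta\ge0$, because $|X|\lesssim\delta^{-(d-1)}$.
We must show that $\Delta+\mu\ge2\sqrt d-O(d^{1/3})$.

\paragraph*{Nested Simplices}
For each $x\in X$, start with a simplex spanned by nearest points of $x$, and a point of this simplex within $\delta$ of $x$.
For $l=q,q-1,\ldots,0$, do the following.
While the current point is within $M^{-l}$ of the relative boundary of the current simplex, move it to the nearest boundary point, and replace the simplex by a proper face containing that point.
Call the resulting simplex $\sigma_l$ and the resulting point $y_l$.

There are at most $d$ moves in all, so $\|x-y_l\|=O(M^{-l})$.
Also, $\sigma_l$ contains the ball of radius $M^{-l}$ around $y_l$ in its affine hull.
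By keeping a constant fraction of $X$ before defining $\Delta$, we may assume that the number $s_l$ of vertices of $\sigma_l$ does not depend on $x$.

Now let $x$ be uniformly distributed on $X$, so that $H([x]_q)=q(d-\Delta)$.
Lemma~\ref{lem:pack} gives $H([x]_{l+1}\mid[x]_l)\le d-(s_l-1)$.
Summing over $l$, we get
\begin{equation}\label{eq:codim}
 \sum_{l=0}^{q-1}s_l\le q(\Delta+1)\qquad\text{and}\qquad H([x]_l)\ge ld-q\Delta\quad(0\le l\le q).
\end{equation}

\paragraph*{Monotonicity at Two Scales}
Let $y\in D(x)$ be any function of $x$.
For all integers $i,l,k\ge0$,
\begin{equation}\label{eq:minty}
 H\bigl([x]_{i+k},[y]_{l+k}\bigm|[x]_i,[y]_l\bigr)\le kd.
\end{equation}
Indeed, given $[x]_i$ and $[y]_l$, the point $v=M^ix+M^ly$ lies in a set of diameter $O(1)$.
By~\eqref{eq:mono}, two outcomes satisfy
\[
 \|v-v'\|\ge\max\{M^i\|x-x'\|,\ M^l\|y-y'\|\}.
\]
So $[v]_k$ determines $[x]_{i+k}$ and $[y]_{l+k}$ up to $O(1)$ choices, which proves~\eqref{eq:minty}.
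The case $i=l=0$, together with~\eqref{eq:codim}, gives
\begin{equation}\label{eq:rigid}
 H([y]_k\mid[x]_k)\le q\Delta\qquad(0\le k\le q).
\end{equation}

\paragraph*{Grouping the Vertices}
Let $J_0$ be the vertex set of $\sigma_1$.
For $1\le j\le q-2$, let $J_j$ be the set of vertices of $\sigma_{j+1}$ that are not in $\sigma_j$.
Empty groups are ignored.
For $0\le l\le q-2$, write $y_{l+1}$ as a convex combination $\sum_{j\le l}\lambda_{jl}y_{jl}$ with $y_{jl}\in\conv(J_j)$.
Round the barycentric coordinates of each $y_{jl}$ to multiples of $\delta$, keeping their sum equal to one.
This moves $y_{jl}$ by $O(\delta)$ within $D(x)$.

Let $W_j$ list the points of $J_j$ and these rounded coordinates for all $l$.
Each $y_{jl}$ is a function of $W_j$, and
\begin{equation}\label{eq:budget}
 H(W_j)\le q\,|J_j|\,(\mu+q).
\end{equation}
Define
\[
 F_{jl}:=H\bigl([y_{jl}]_{l+1}\bigm|[y_{jl}]_l,[x]_l\bigr)\qquad\text{and}\qquad F_j:=\sum_{l=j}^{q-2}F_{jl}.
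\]
The cells $[y_{jl}]_{l+1}$ and $[\lambda_{jl}]_{l+1}$, for $j\le l$, determine $[x]_{l+1}$ up to $O(1)$ choices.
The cells of the $\lambda_{jl}$ have total entropy at most $q^2$.
So~\eqref{eq:rigid} gives
\[
 H([x]_{l+1}\mid[x]_l)\le q^2+q^2\Delta+\sum_{j\le l}F_{jl}.
\]
Summing over $l\le q-2$ and using~\eqref{eq:codim},
\begin{equation}\label{eq:total}
 (q-1)d-q\Delta\le q^3(\Delta+1)+\sum_jF_j.
\end{equation}

\paragraph*{Late Groups Contribute Little}
Fix $j$, and let $I_j:=I([x]_j;W_j)$.
Let $n_j:=q-1-j$ be the number of terms in $F_j$.
For $i<j\le l$, inequality~\eqref{eq:minty} with $k=1$ and the chain rule give
\[
 H([x]_{i+1}\mid[x]_i,W_j)+F_{jl}\le d,
\]
because further conditioning only lowers entropy.
Summing over $i<j$ gives $H([x]_j)-I_j+jF_{jl}\le jd$.
By~\eqref{eq:codim}, $jF_{jl}\le I_j+q\Delta$, and so
\begin{equation}\label{eq:coarse}
 jF_j\le n_j(I_j+q\Delta).
\end{equation}
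On the other hand, by~\eqref{eq:rigid},
\[
 F_{jl}\le H([y_{jl}]_{l+1}\mid[x]_l)\le I(W_j;[x]_{l+1}\mid[x]_l)+q\Delta.
\]
The information terms telescope when summed over $l\ge j$, so
\begin{equation}\label{eq:fine}
 F_j\le H(W_j)-I_j+q^2\Delta.
\end{equation}
Adding $n_j$ times~\eqref{eq:fine} to~\eqref{eq:coarse} cancels $I_j$ and leaves
\[
 F_j\le\frac{n_j}{q-1}\bigl(H(W_j)+2q^2\Delta\bigr).
\]

\paragraph*{Summing Over the Groups}
By~\eqref{eq:codim}, $\sum_jn_j|J_j|=\sum_{l=1}^{q-1}s_l\le q(\Delta+1)$.
With~\eqref{eq:budget}, this gives
\[
 \sum_jF_j\le\frac{q^2}{q-1}(\Delta+1)(\mu+q)+2q^3\Delta.
\]
Substitute this into~\eqref{eq:total} and multiply by $(q-1)/q^2$ to get
\[
 (1-1/q)^2\,d\le(\Delta+1)(\mu+5q^2).
\]
By the inequality of arithmetic and geometric means,
\[
 \Delta+\mu\ge2(1-1/q)\sqrt d-5q^2-1=2\sqrt d-O(d^{1/3}).
\]
For small $\delta$, the omitted $o(1)$ terms are absorbed by the error term.\qed

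\end{document}
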